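\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lra}{\longrightarrow}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{A short proof of effective syzygies for secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lacini's effective bound for property $N_{3,p}$ of the secant variety of a smooth projective variety embedded by an adjoint line bundle. The proof reduces the theorem to one standard consequence of Kawamata--Viehweg vanishing, and it yields a smaller bound.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complex projective variety $X\subseteq \mathbb{P}^r$ of dimension $n\geq 1$. Its secant variety $\Sigma(X)$ is the closure of the union of the lines through two distinct points of $X$. We prove the following.

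\begin{theorem}\label{main}
Let $A$ be a very ample line bundle and $B$ a nef line bundle on a smooth projective variety $X$ of dimension $n$, and let $p\geq 0$. Suppose that
\[
m\geq (n+2)(2n+p),
\]
and embed $X$ by the complete linear system of $L:=\omega_X\otimes A^m\otimes B$. Then $\Sigma(X)$ is projectively normal and satisfies property $N_{3,p}$.
\end{theorem}

Here property $N_{k,p}$ for a projectively normal variety $Z\subseteq\mathbb{P}^r$ means that $K_{i,j}(Z,\OO_Z(1))=0$ whenever $0\leq i\leq p$ and $j\geq k$. Theorem \ref{main} contains the main theorem of Lacini \cite[Theorem 1.1]{Lac26}, which reaches the same conclusion under the stronger hypothesis $m\geq 2(n+1)(2n+p)+n^2$.

The model for such statements is the theorem of Ein and Lazarsfeld \cite{EL93} that $X$ itself has property $N_{2,p}$ once $m\geq n+1+p$. For the secant variety, the bound $m\geq 2n+2$ gives normality by Ullery \cite{Ull16}, Du Bois singularities by Chou and Song \cite{CS18}, and projective normality by Choi and Park \cite{CP26}. The last paper also obtains generation of the ideal by cubics when $m\geq 3n+2$. Property $N_{3,p}$ for arbitrary $p$ was proved, without an effective bound, by Choi, Lacini, Park and Sheridan \cite{CLPS25}.

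Let $Y$ be the blow up of $X\times X$ along the diagonal, with exceptional divisor $F$, and let $M_{2,L}$ be the bundle on $Y$ of sections of $L$ vanishing on a pair of points. As in \cite{CLPS25}, the heart of the matter is to show that
\[\tag{*}
H^i\left(Y,\wedge^j M_{2,L}\otimes (L\boxtimes L)(-2F)\right)=0\qquad\text{for } i\geq 1 \text{ and } 0\leq j\leq i+p.
\]
Lacini's idea, which we keep, is to prove this with $2F$ replaced by a larger multiple, and then to return to $2F$ by restricting to $F$. In \cite{Lac26} each of these steps has its own vanishing theorem. The first is proved on a fibre power of the nested Hilbert scheme $X^{[2,3]}$ over $X^{[2]}$, and requires knowing that this singular variety has canonical singularities. The second is a theorem of Manivel type for Schur functors, combined with powers of the conormal bundle.

We need neither theorem. Our main observation is that the evaluation map defining $M_{2,L}$ can be factored using the multiplication map $H^0(A)\otimes H^0(L\otimes A^{-1})\to H^0(L)$. Up to a trivial summand, this breaks $M_{2,L}$ into twists of two ordinary syzygy bundles pulled back from $X$, and copies of $M_{2,A}$ (Lemma \ref{three-pieces}). The last bundle does not involve $L$, and the Buchsbaum--Rim complex reduces it to line bundles. On $F$, we write the bundles $\Sym^a\Omega^1_X\otimes L$ as quotients of kernels of jet maps. Both steps then follow from the same standard statement, Lemma \ref{vanishing}. Hilbert schemes and their singularities play no role. We also include a short proof that (*) and its analogue on $X$ imply property $N_{3,p}$, so that only textbook results are quoted.

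\section{Preliminaries}\label{section-preliminaries}

We work over $\mathbb{C}$, and projective bundles parametrize one-dimensional quotients. We use without comment that if $\cdots\to C_1\to C_0\to G\to 0$ is a finite resolution and $H^{i+k}(C_k)=0$ for all $k\geq 0$, then $H^i(G)=0$.

\subsection{The blow up of the diagonal}
Let $x,y:Y\to X$ be the two projections. For a vector bundle $G$ on $X$ we write $G_x:=x^*G$ and $G_y:=y^*G$. On $F=\mathbb{P}(\Omega^1_X)$ both projections restrict to the structure morphism $\pi:F\to X$, and $\OO_Y(-F)|_F=\OO_F(1)$. The morphism $y$ is smooth, and its fibres are the blow ups of $X$ at one point. Its relative canonical bundle is $\omega_{Y/X}=x^*\omega_X((n-1)F)$.

For a line bundle $L$ on $X$, let $E_L\subseteq L_x\oplus L_y$ be the sheaf of pairs of sections that agree on $F$. It is a rank two bundle, since there is an exact sequence
\begin{equation}\label{seq-E}
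0\lra L_x(-F)\lra E_L\lra L_y\lra 0.
\end{equation}
When $L$ is globally generated, $M_L$ denotes the kernel of $H^0(X,L)\otimes\OO_X\to L$. When $L$ is very ample, evaluation at $x$ maps $y^*M_L$ onto $L_x(-F)$. In that case $H^0(X,L)\otimes \OO_Y\to E_L$ is surjective, and its kernel $M_{2,L}$ fits into an exact sequence
\begin{equation}\label{seq-M}
0\lra M_{2,L}\lra y^*M_L\lra L_x(-F)\lra 0.
\end{equation}

\subsection{Secant varieties}
We recall the basic theorem of the Kempf--Lascoux--Weyman technique \cite[Theorem 5.1.2]{Wey03}. Let $0\to M\to U\otimes \OO\to E\to 0$ be an exact sequence of vector bundles on a smooth projective variety, where $U$ is a vector space. Let $G$ be a line bundle and set $S:=\Sym U$. If $H^i(\wedge^jM\otimes G)=0$ for all $i>j$, then the $S$-module $\bigoplus_{d\geq 0}H^0(\Sym^dE\otimes G)$ has a minimal free resolution whose $k$-th term is
\begin{equation}\label{weyman}
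\bigoplus_{i\geq 0}H^i(\wedge^{k+i}M\otimes G)\otimes S(-k-i).
\end{equation}

The next statement is a version on $Y$ of the criterion in \cite[Remark 6.4]{CLPS25}. The proof is an algebraic form of the reduction used there.

\begin{theorem}\label{criterion}
Let $L$ be very ample, and suppose that
\[
H^i(X,\wedge^jM_L\otimes L)=0\qquad\text{and}\qquad H^i\left(Y,\wedge^jM_{2,L}\otimes L_x\otimes L_y(-2F)\right)=0
\]
for $i\geq 1$ and $0\leq j\leq i+p$. Then $\Sigma(X)$ is projectively normal and satisfies property $N_{3,p}$.
\end{theorem}

\begin{proof}
Set $S:=\Sym H^0(X,L)$, and consider the graded $S$-modules
\[
R_+:=\bigoplus_{d\geq 1}H^0(X,L^d),\qquad J:=\bigoplus_{d\geq 2}H^0\left(Y,\Sym^{d-2}E_L\otimes L_x\otimes L_y(-2F)\right).
\]
By \eqref{weyman}, for $0\leq k\leq p$ the modules $\Tor^S_k(R_+,\mathbb{C})$ and $\Tor^S_k(J,\mathbb{C})$ are concentrated in degrees $k+1$ and $k+2$ respectively. In particular, $R_+$ is generated in degree one and $J$ in degree two.

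Let $\iota$ be the involution exchanging $x$ and $y$, and set $\Gamma:=\bigoplus_{d\geq 0}H^0(Y,\Sym^dE_L)^\iota$. This is the ring of invariant regular functions on the total space of $E_L^\vee$, so it is a normal domain. Over $Y\setminus F$, the natural map $S\to \Gamma$ restricts a form to the secant lines. Its kernel is therefore the ideal of $\Sigma(X)$.

Locally $E_L$ has a basis $e=(1,1)$, $f=(t,0)$, where $t$ is an equation of $F$. The kernels of the maps from $\Sym E_L$ to $\Sym L_y$ and $\Sym L_x$ are generated by $f$ and $te-f$, which span the subbundles $L_x(-F)$ and $L_y(-F)$. These two elements are coprime, so their product generates the intersection of the kernels. Taking invariant global sections, we get an exact sequence
\[
0\lra J^\iota\lra \Gamma_+\lra R_+.
\]
The composition $S_+\to \Gamma_+\to R_+$ is surjective. The module $J^\iota$ is a direct summand of $J$, so it is generated by $J_2^\iota$. An element of $J^\iota_2$ is a symmetric tensor in $H^0(X,L)^{\otimes 2}$ that vanishes on the diagonal, and hence it is the image of a quadric containing $X$. It follows that $S\to\Gamma$ is surjective. Thus $\Sigma(X)$ is projectively normal, with coordinate ring $\Gamma$.

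Finally, $\Gamma$ has a filtration with quotients $J^\iota$, $R_+$ and $\mathbb{C}$. Hence $\Tor_k^S(\Gamma,\mathbb{C})$ vanishes in degrees greater than $k+2$ for $0\leq k\leq p$, which is property $N_{3,p}$.
\end{proof}

\section{Vanishing}\label{section-vanishing}

From now on $A$ is very ample, $B$ is nef, and $L=\omega_X\otimes A^m\otimes B$ with $m\geq n+1$. Kodaira vanishing gives $H^i(X,L\otimes A^{-i})=0$ for $i\geq 1$. By Mumford's regularity theorem \cite[Theorem 1.8.5]{Laz04}, $L$ is then globally generated and the multiplication map
\begin{equation}\label{multiplication}
H^0(X,A)\otimes H^0(X,L)\lra H^0(X,L\otimes A)
\end{equation}
is surjective. In particular $L\otimes A$ is very ample. The line bundle
\[
D:=\det E_A=A_x\otimes A_y(-F)
\]
is globally generated, because $E_A$ is.

For $1\leq a\leq m-n$ we set $M_L^{(a)}:=y_*(L_x(-aF))$, so that $M^{(1)}_L=M_L$. We have
\begin{equation}\label{adjoint}
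L_x(-aF)\otimes A_y^{a+n-1}=\omega_{Y/X}\otimes A_x\otimes N_a,\qquad N_a:=D^{a+n-1}\otimes A_x^{m-a-n}\otimes B_x,
\end{equation}
and $N_a$ is nef. The Kawamata--Viehweg vanishing theorem shows that $L_x(-aF)$ has no higher cohomology on the fibres of $y$. Hence $M_L^{(a)}$ is a vector bundle whose formation commutes with base change. Restricting to $F$ and pushing forward gives exact sequences
\begin{equation}\label{jets}
0\lra M_L^{(a+1)}\lra M_L^{(a)}\lra \Sym^a\Omega^1_X\otimes L\lra 0\qquad (1\leq a<m-n).
\end{equation}

The following lemma is a variant of a well-known statement, with the usual proof (see for instance \cite[Proposition 3.1]{CP26}).

\begin{lemma}\label{vanishing}
Let $T$ be a smooth projective variety, let $N$ be a big and nef line bundle on $T$, and let $f_1,\dots,f_t:T\to X$ be morphisms, where $t\geq 0$. If $1\leq a_k\leq m-n$ for all $k$, then
\[
H^i\Big(T,\ \omega_T\otimes N\otimes\bigotimes_{k=1}^t f_k^*\big(M_L^{(a_k)}\otimes A^{a_k+n-1}\big)\Big)=0
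\]
for all $i\geq 1$. In particular, for all $i\geq 1$ we have
\begin{equation}\label{vanishing-X}
H^i\big(X,M_L^{(a_1)}\otimes\cdots\otimes M_L^{(a_t)}\otimes L\big)=0\qquad\text{if}\quad m>\sum_{k=1}^t(a_k+n-1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi:Z\to T$ be the base change of $y^t:Y^t\to X^t$ along $(f_1,\dots,f_t)$, and let $g_k:Z\to Y$ be the projections. The variety $Z$ is smooth and projective, and $\omega_Z=\varphi^*\omega_T\otimes\bigotimes_k g_k^*\omega_{Y/X}$. The line bundle
\[
N':=\varphi^*N\otimes\bigotimes_{k}g_k^*(A_x\otimes N_{a_k})
\]
is big and nef, because $(\varphi,x\circ g_1,\dots,x\circ g_t):Z\to T\times X^t$ is birational. By \eqref{adjoint}, base change and the K\"unneth formula, $\varphi_*(\omega_Z\otimes N')$ is the bundle in the first assertion, and the higher direct images are zero. So the first assertion is Kawamata--Viehweg vanishing on $Z$. For the second, take $T=X$ and $f_k=\operatorname{id}$.
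\end{proof}

\section{Filtrations}\label{section-filtrations}

In the rest of the paper we set $q:=2n+p$ and assume that $m\geq (n+2)q$. We filter $M_{2,L}$ in two ways, first on $Y$ and then on $F$, so that Lemma \ref{vanishing} can be applied.

\subsection{A filtration on the blow up}
Set $L':=L\otimes A^{-1}$, $V:=H^0(X,A)$ and $W:=H^0(X,L')$. Since $m-1\geq n+1$, Section \ref{section-vanishing} applies to $L'$ as well as to $L$.

\begin{lemma}\label{three-pieces}
The bundle $M_{2,L}$ is a direct summand of a vector bundle that has a filtration with quotients
\[
M_{2,A}\otimes W,\qquad x^*M_{L'}\otimes A_x(-F),\qquad y^*M_{L'}\otimes A_y.
\]
\end{lemma}

\begin{proof}
The multiplication map $V\otimes W\to H^0(X,L)$ is surjective by \eqref{multiplication}. A splitting of it exhibits $M_{2,L}$ as a direct summand of the kernel of $V\otimes W\otimes\OO_Y\to E_L$. This last map factors as
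\[
V\otimes W\otimes \OO_Y\lra E_A\otimes W\lra E_L.
\]
The first arrow is surjective, with kernel $M_{2,A}\otimes W$. The second arrow respects the sequences \eqref{seq-E} for $A$ and $L$. On their outer terms it induces the surjections $A_x(-F)\otimes W\to L_x(-F)$ and $A_y\otimes W\to L_y$, whose kernels are the other two bundles in the statement.
\end{proof}

\begin{theorem}\label{vanishing-Y}
For $i\geq 1$ and $0\leq j\leq i+p$ we have
\[
H^i\left(Y,M_{2,L}^{\otimes j}\otimes L_x\otimes L_y(-(n+p+1)F)\right)=0.
\]
\end{theorem}

\begin{proof}
Consider the nef line bundle $\Theta:=D\otimes A_x^n\otimes A_y^n$. We have
\[
L_x\otimes L_y(-(n+p+1)F)=\omega_Y\otimes\Theta^q\otimes N,\qquad N:=(A_x\otimes A_y)^{m-(n+1)q}\otimes B_x\otimes B_y,
\]
and $N$ is big and nef. Set $G:=M_{L'}\otimes A^n$. We call a vector bundle on $Y$ \emph{admissible} if it has a filtration whose quotients are tensor products of a nef line bundle with copies (possibly none) of $G_x$ and $G_y$. Direct sums and tensor products of admissible bundles are admissible. By Lemma \ref{vanishing} for $L'$ and $T=Y$, the bundle $\omega_Y\otimes N\otimes C$ has no higher cohomology when $C$ is admissible.

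We claim that each quotient in Lemma \ref{three-pieces} has a finite resolution whose $k$-th term is an admissible bundle twisted by $\Theta^{-1-k}$. The second and third quotients are their own resolutions, since twisting them by $\Theta$ gives
\[
G_x\otimes D^2\otimes A_y^{n-1}\qquad\text{and}\qquad G_y\otimes D\otimes A_x^n\otimes A_y.
\]
For the first, we use the Buchsbaum--Rim complex of the surjection $V\otimes\OO_Y\to E_A$. By \cite[Theorem B.2.2]{Laz04}, it gives a resolution of $M_{2,A}$ whose $k$-th term is
\[
\wedge^{k+3}V\otimes \Sym^kE_A^\vee\otimes D^{-1}\qquad (k\geq 0).
\]
Now $D^{-1}\otimes\Theta$ is nef, and by \eqref{seq-E} the bundle $E_A^\vee\otimes\Theta$ is an extension of the nef line bundles $A_x^n\otimes A_y^{n+1}$ and $D\otimes A_x^n\otimes A_y^{n-1}$. This proves the claim.

By Lemma \ref{three-pieces}, it is enough to prove the theorem with $M_{2,L}^{\otimes j}$ replaced by a tensor product of $j$ bundles, each equal to one of the three quotients. By the claim, such a product has a resolution with $k$-th term $C_k\otimes\Theta^{-j-k}$, where $C_k$ is admissible. So we need
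\[
H^{i+k}\left(Y,\omega_Y\otimes N\otimes C_k\otimes\Theta^{q-j-k}\right)=0\qquad\text{for all }k\geq 0.
\]
This is clear if $i+k>2n$. Otherwise $j+k\leq i+k+p\leq q$, and $C_k\otimes\Theta^{q-j-k}$ is admissible.
\end{proof}

\subsection{A filtration on the exceptional divisor}
The second filtration is the one used in \cite[Section 4]{Lac26}. On $F$, the surjection in \eqref{seq-M} is the composition $\pi^*M_L\to\pi^*(\Omega_X^1\otimes L)\to\pi^*L(1)$. Hence \eqref{jets} for $a=1$ and the relative Euler sequence give an exact sequence
\begin{equation}\label{seq-F}
0\lra \pi^*M_L^{(2)}\lra M_{2,L}|_F\lra \Omega^1_{F/X}(1)\otimes\pi^*L\lra 0.
\end{equation}

\begin{theorem}\label{vanishing-F}
For $i\geq 1$, $0\leq j\leq i+p$ and $1\leq \ell\leq n+p$ we have
\[
H^i\left(F,\wedge^jM_{2,L}|_F\otimes\pi^*L^2(\ell)\right)=0.
\]
\end{theorem}

\begin{proof}
By \eqref{seq-F}, the bundle in question has a filtration with quotients
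\[
\pi^*\big(\wedge^{j-s}M_L^{(2)}\otimes L^{s+2}\big)\otimes\Omega^s_{F/X}(s+\ell),\qquad 0\leq s\leq j.
\]
Bott's formula gives $H^k(\mathbb{P}^{n-1},\Omega^s(d))=0$ for $k,d\geq 1$, so $\Omega^s_{F/X}(s+\ell)$ has no higher direct images under $\pi$. Its direct image is the kernel of the Koszul differential
\[
\Omega^s_X\otimes\Sym^\ell\Omega^1_X\lra \Omega^{s-1}_X\otimes\Sym^{\ell+1}\Omega^1_X.
\]
This kernel is a direct summand, by complete reducibility for $\operatorname{GL}_n$. Therefore $H^i$ of the $s$-th quotient is a direct summand of
\[
H^i\Big(X,\ \big(M_L^{(2)}\big)^{\otimes (j-s)}\otimes(\Omega^1_X\otimes L)^{\otimes s}\otimes(\Sym^\ell\Omega^1_X\otimes L)\otimes L\Big).
\]
This group is zero if $i>n$, so we may assume that $j\leq n+p$. Resolve each factor $\Omega^1_X\otimes L$, and the factor $\Sym^\ell\Omega^1_X\otimes L$, by \eqref{jets}. The terms of the resulting resolution are direct sums of bundles $M_L^{(a_1)}\otimes\cdots\otimes M_L^{(a_{j+1})}\otimes L$ with $a_1,\dots,a_j\in\{1,2\}$ and $a_{j+1}\in\{\ell,\ell+1\}$. These have no higher cohomology by \eqref{vanishing-X}, because
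\[
\sum_{k=1}^{j+1}(a_k+n-1)\leq (n+1)j+(\ell+n)<(n+1)q+q\leq m.\qedhere
\]
\end{proof}

\section{Syzygies}

\begin{proof}[Proof of Theorem \ref{main}]
The line bundle $L=L'\otimes A$ is very ample, so it remains to verify the two vanishings in Theorem \ref{criterion}. Fix $i\geq 1$ and $0\leq j\leq i+p$, and recall that exterior powers are direct summands of tensor powers. The vanishing on $X$ is trivial if $i>n$. If $i\leq n$, then $nj\leq n(n+p)<m$ and it follows from \eqref{vanishing-X}.

On $Y$, set $Q:=\wedge^jM_{2,L}\otimes L_x\otimes L_y$ and consider the exact sequences
\[
H^i\left(Y,Q(-(\ell+1)F)\right)\lra H^i\left(Y,Q(-\ell F)\right)\lra H^i\left(F,\wedge^jM_{2,L}|_F\otimes\pi^*L^2(\ell)\right).
\]
By Theorem \ref{vanishing-Y} we have $H^i(Y,Q(-(n+p+1)F))=0$, and by Theorem \ref{vanishing-F} the group on the right is zero for $2\leq\ell\leq n+p$. Descending induction on $\ell$ gives $H^i(Y,Q(-2F))=0$.
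\end{proof}

\begin{thebibliography}{CLPS25}

\bibitem[CLPS25]{CLPS25}
Doyoung Choi, Justin Lacini, Jinhyung Park and John Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703 (2025).

\bibitem[CP26]{CP26}
Doyoung Choi and Jinhyung Park, \emph{Effective results on projective normality of the first and second secant varieties}, arXiv:2606.30002 (2026).

\bibitem[CS18]{CS18}
Chih-Chi Chou and Lei Song, \emph{Singularities of secant varieties}, Int. Math. Res. Not. (2018), no. 9, 2844--2865.

\bibitem[EL93]{EL93}
Lawrence Ein and Robert Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

\bibitem[Lac26]{Lac26}
Justin Lacini, \emph{Effective syzygies of secant varieties}, arXiv:2610.10880 (2026).

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, Berlin, 2004.

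\bibitem[Ull16]{Ull16}
Brooke Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016), 631--647.

\bibitem[Wey03]{Wey03}
Jerzy Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. \textbf{149}, Cambridge University Press, Cambridge, 2003.

\end{thebibliography}

\end{document}
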